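\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill $\square$}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\qed\par\vskip 4mm\par}
\DeclareMathOperator{\PoA}{PoA}

\title{Quality and Existence of Equilibria\\ in Weighted Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the generalized network creation game (Bil\`o et al., SPAA 2019), selfish nodes buy incident edges of a weighted host graph.
An edge of length $w$ has the price $\alpha w$, and a node minimizes what it pays for edges plus the sum of its distances to all other nodes.
Bil\`o et al.\ showed that the price of anarchy is $(\alpha+2)/2$ for metric weights and conjectured the same value for arbitrary weights, where the best upper bound so far is $2(\alpha+1)$ (Friedemann et al., SPAA 2021).
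They also asked whether pure Nash equilibria always exist.
In this paper, we settle both problems.
We prove the conjecture: for every $\alpha>0$, the price of anarchy for arbitrary non-negative weights is exactly $(\alpha+2)/2$.
We answer the existence question in the negative: for every $\alpha>0$, there is a set of points in the Euclidean plane that has no pure Nash equilibrium.
\end{abstract}

\section{Introduction}
Network creation games describe networks that are built without a central designer.
Every node decides on its own which incident edges to pay for, trading their prices against its distances to the other nodes.
Two questions are basic for each such game: does it have a stable outcome, and how much more expensive than an optimal network can a stable outcome be?
In the original game of Fabrikant et al.~\cite{fabrikant}, all edges have the same length and price.
In physical networks, longer links are both slower and more expensive.
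The generalized network creation game of Bil\`o, Friedrich, Lenzner, and Melnichenko~\cite{bilo} captures this, but both questions have remained open for it.

In this paper, we answer them.
Our starting point is an idea of Cord-Landwehr, M\"acker, and Meyer auf der Heide~\cite{qos} for edges of varying quality.
They control equilibria by the \emph{price plus the length} of an edge, which is what the edge costs a node that uses it for a single shortest path.
We apply this quantity to every edge of an optimal network and keep track of how much of it the equilibrium leaves unused.
This remainder limits the value of the edge for all other shortest paths together, and accounting for it yields the exact price of anarchy.

\subsection{Model \& Notations}
An instance of the \emph{generalized network creation game} (GNCG) consists of a finite node set $V$, a weight $w(u,v)=w(v,u)\in[0,\infty)$ for every two distinct nodes, and a parameter $\alpha>0$.
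The weights need not satisfy the triangle inequality.
If they do, the instance is \emph{metric}.
We write $uv$ for the edge $\{u,v\}$ and $w(F)$ for the total weight of a graph or edge set $F$.

A \emph{strategy} of a node $v$ is a set $s_v\subseteq V\setminus\{v\}$, and $v$ \emph{owns} the edges $vu$ with $u\in s_v$.
A strategy profile $S$ defines the undirected graph $G[S]$ of all owned edges.
With $d_{G[S]}$ denoting weighted distances, the private cost of $v$ is
\[
 c_v(S)=\alpha\sum_{u\in s_v}w(v,u)+\sum_{u\in V}d_{G[S]}(v,u),
\]
and the social cost is $c(S)=\sum_v c_v(S)$.
For a graph $F$ on $V$, we put $c(F)=\alpha w(F)+2\sum_{\{x,z\}}d_F(x,z)$, where the sum is over unordered pairs.
The optimal social cost is the minimum of $c(F)$.

An \emph{improving response} is a strategy change of one node that strictly lowers its private cost.
A profile without improving responses is a (pure) \emph{Nash equilibrium} (NE).
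The graph of a NE is connected, and each of its edges of positive weight has exactly one owner.
For given $\alpha$, the \emph{price of anarchy} ($\PoA$)~\cite{kp} is the supremum of the ratio between the social cost of a NE and the optimal social cost, over all instances with positive optimum.
Paths are always simple, whereas walks may repeat nodes.

\subsection{Related Work}
The game of Fabrikant et al.~\cite{fabrikant} is the case of unit weights.
It always has equilibria, and they bounded its PoA by $\mathcal O(\sqrt\alpha)$.
Albers et al.~\cite{albers} improved the analysis with a strategy change in which a node keeps only its edges in a shortest path tree and buys an edge to the root.
Demaine et al.~\cite{demaine} considered general unweighted host graphs, which amounts to the weights $1$ and $\infty$.

Cord-Landwehr et al.~\cite{qos} let nodes choose the length $x\in[\check\beta,\hat\beta]$ of an edge, for a decreasing price $p(x)$.
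They showed that equilibria always exist.
Combining the strategy change of~\cite{albers} with the trade-off $p(x)+x$, they bounded the PoA of their sum version by $\mathcal O(\min_x(p(x)+x)/\check\beta)$.
Their model is incomparable to the GNCG, in which the length of an edge is determined by its endpoints.

Bil\`o et al.~\cite{bilo} introduced the GNCG.
They proved $\PoA=(\alpha+2)/2$ for metric instances and $\PoA\le((\alpha+2)/2)^2$ in general, and they conjectured that the metric bound holds for all weights.
Their proof compares equilibrium and optimum pair by pair, which uses that every edge is a shortest connection in the host graph.
Friedemann et al.~\cite{friedemann} lowered the general bound to $2(\alpha+1)$.
For every optimal edge, they fix a shortest path between its endpoints in the equilibrium, and they let nodes sell all edges outside these paths.

Equilibria of the GNCG were known to exist in special cases, such as tree metrics~\cite{bilo} and point sets whose aspect ratio is at most $(\alpha+1)/2$~\cite{friedemann}.
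Moreover, $(\alpha+1)$-approximate equilibria always exist~\cite{friedemann}.
Existence in general is stated as open in~\cite{bilo,friedemann} and again by Gawendowicz et al.~\cite{gawendowicz}.
For points in the plane, cycles of improving responses were found for the $1$-norm~\cite{bilo} and for the Euclidean norm with $\alpha=1$~\cite{friedemann}, but such cycles do not exclude equilibria.
Moscibroda et al.~\cite{moscibroda} used clusters of points to show non-existence in a different geometric game, with directed edges of fixed price and a stretch objective.

\subsection{Our Results}
For every $\alpha>0$ and arbitrary weights, we show that each NE costs at most $(\alpha+2)/2$ times the optimum (Theorem~\ref{thm:poa}).
This matches the known lower bound and proves the conjecture of~\cite{bilo}.
In contrast to the metric case, the proof cannot treat each pair of nodes separately.
We let nodes exchange equilibrium edges for optimal edges, and we pay for the edges they must keep with shortcuts in their new routes.

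For every $\alpha>0$, we construct a set of distinct points in the Euclidean plane without a NE (Theorem~\ref{thm:none}).
The construction works for every $q$-norm with $1<q<\infty$.
It even excludes connected greedy equilibria~\cite{lenzner}, in which nodes may only add, delete, or swap a single edge.
The dimension is the smallest possible, since points on a line form a tree metric.

\section{The General Game}
In this section, we determine the price of anarchy for arbitrary weights.
We fix a NE $S$ with graph $G$ and distances $d$, and an optimal graph $G^*$ with distances $d^*$.
With
\[
 L=1+\alpha/2,
\]
our goal is $c(S)\le L\,c(G^*)$.

For every pair $\{x,z\}$ of distinct nodes, we choose a shortest path $P(x,z)$ in $G^*$ such that subpaths of chosen paths are chosen paths.
To obtain such a system, add $\varepsilon 2^{-i}$ to the weight of the $i$-th edge for a small $\varepsilon>0$ and take the unique shortest paths.
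Edges that lie on no chosen path can be deleted from $G^*$, so we assume that every edge $ab$ of $G^*$ equals $P(a,b)$.

For an edge $e=ab$ of $G^*$, we fix a shortest $a$--$b$ path $Q_e$ in $G$ and define
\[
 w_e=w(a,b),\qquad d_e=d(a,b),\qquad t_e=d_e-Lw_e,\qquad r_e=(\alpha+1)w_e-d_e .
\]
Thus $r_e$ is the unused part of the price plus the length of $e$, and
\begin{equation}\label{eq:tr}
 2t_e+2r_e=\alpha w_e .
\end{equation}
We call $e$ \emph{stretched} if $t_e>0$ and \emph{plain} otherwise.
Finally, let
\[
 g_{ab}(y)=\max\{0,\;d(a,y)-w_e-d(b,y)\}.
\]
The first lemma extends the inequalities for buying one edge from~\cite{bilo}.

\begin{lemma}\label{lem:add}
For every edge $e=ab$ of $G^*$, with its endpoints named in either order, the following holds.
\begin{enumerate}[(i)]
\item $\sum_{y\ne b}g_{ab}(y)\le r_e$. In particular, $r_e\ge0$.
\item $d(a,y)-d(b,y)\le Lw_e-|t_e|$ for all $y\neq b$.
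\item If $e$ is stretched, then $e\notin G$, and $d(a,y)<d(a,b)+d(b,y)$ for all $y\ne b$.
Moreover, every $y\notin\{a,b\}$ then satisfies $d(a,y)\ge t_e$ and $d(b,y)\ge t_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a$ buys $e$, its distance to each $y$ falls by at least $g_{ab}(y)$.
Hence $\sum_y g_{ab}(y)\le\alpha w_e$, and subtracting $g_{ab}(b)\ge d_e-w_e$ gives (i).

By (i), the difference in (ii) is at most $w_e+r_e=Lw_e-t_e$.
By the triangle inequality, it is also at most $d_e=Lw_e+t_e$.

If $t_e>0$, then $d_e>w_e$, so $e\notin G$, and the strict inequality follows from (ii).
For $y\notin\{a,b\}$, part (ii) gives $Lw_e+t_e\le d(a,y)+d(b,y)\le 2d(b,y)+Lw_e-t_e$.
So $d(b,y)\ge t_e$, and symmetrically $d(a,y)\ge t_e$.
\end{proof}

If all edges were plain, it would suffice to let every node sell its edges outside the paths $Q_e$, as in~\cite{friedemann}.
For a stretched edge, however, $Q_e$ is too long and too expensive.
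We treat these edges according to how many chosen paths use them.

For $e=ab$, let $A_e=\{x: e\in P(x,b)\}$ and $B_e=\{z:e\in P(a,z)\}$, so that $a\in A_e$ and $b\in B_e$.
Whenever $P(x,z)$ traverses $e$ from $a$ to $b$, we have $x\in A_e$ and $z\in B_e$.
The number
\[
 N_e=|A_e|+|B_e|-2
\]
counts the chosen paths with at least two edges that have $e$ as their first or last edge.
We say that $(x,z)$ \emph{bypasses} $e$ if $P(x,z)$ traverses $e$ from $a$ to $b$ and
\begin{equation}\label{eq:bypass}
 d(a,z)=d(a,x)+d(x,z),\qquad d(b,x)=d(b,z)+d(x,z).
\end{equation}
A stretched edge $e$ is
\begin{itemize}
\item \emph{replaceable} if, for one naming of its endpoints, it is bypassed by a pair $(x,z)$ with $x\ne a$, $A_e=\{a,x\}$, and $B_e=\{b,z\}$, where $z=b$ is allowed;
\item \emph{light} if it is not replaceable and $N_e\le1$;
\item \emph{busy} if it is not replaceable and $N_e\ge2$.
\end{itemize}
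For a replaceable edge, we fix such a pair $(x,z)$ and a shortest $x$--$z$ path $R_e$ in $G$.

\begin{lemma}\label{lem:replace}
Let $e$ be replaceable.
Then $w(R_e)\le Lw_e$, and on every chosen path through $e$ all other edges are plain.
If a subgraph $K$ of $G$ contains $R_e$ and the paths $Q_f$ of all plain edges $f$, then
\[
 \sum_{\{x',z'\}:\,e\in P(x',z')}\bigl(d_K(x',z')-L\,d^*(x',z')\bigr)\le0 .
\]
\end{lemma}
\begin{proof}
Let $(x,z)$ be the pair fixed for $e=ab$.
By \eqref{eq:bypass}, the triangle inequality, and Lemma~\ref{lem:add}(ii),
\[
 2d(x,z)=\bigl(d(a,z)-d(b,z)\bigr)+\bigl(d(b,x)-d(a,x)\bigr)\le (Lw_e+t_e)+(Lw_e-t_e).
\]
This bounds $w(R_e)$.
All nodes of $P(x,z)$ up to $a$ lie in $A_e$, and all later ones lie in $B_e$.
So this path is $x,a,b,z$, or $x,a,b$ if $z=b$.
By \eqref{eq:bypass} and Lemma~\ref{lem:add}(iii), the edge $xa$ is plain, and so is $bz$ if $z\ne b$.

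The chosen paths through $e$ are exactly the subpaths $P(x',z')$ with $(x',z')\in A_e\times B_e$.
For these pairs, $d_K(x',z')\le d(x',x)+d(x,z)+d(z,z')$.
Summing gives at most
\[
 L\bigl(|B_e|\,d^*(x,a)+|A_e||B_e|\,w_e+|A_e|\,d^*(b,z)\bigr)=L\sum_{(x',z')\in A_e\times B_e}d^*(x',z').
\]
\end{proof}

Next, we define an estimate $\lambda(x,z)$ for the distance from $x$ to $z$ after a strategy change of $x$.
The idea is that $x$ follows $P(x,z)$ until it reaches a node whose way to $z$ does not depend on $x$.
A path in $G$ is \emph{$x$-free} if it contains no edge of positive weight owned by $x$.
For an ordered pair $(x,z)$, let $P(x,z)$ have the nodes $x=v_0,\dots,v_k=z$ and the edges $e_i=v_{i-1}v_i$.
\begin{itemize}
\item If $e_1$ is stretched, let $j=1$ and $\lambda(x,z)=w_{e_1}+d(v_1,z)$.
\item If $e_1$ is plain, let $j\in\{0,\dots,k\}$ be minimal such that some shortest $v_j$--$z$ path in $G$ is $x$-free, and let $\lambda(x,z)=\sum_{i\le j}d_{e_i}+d(v_j,z)$.
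\end{itemize}
In the first case, too, there is an $x$-free shortest $v_j$--$z$ path, by Lemma~\ref{lem:add}(iii).
We call $e_1,\dots,e_j$ the \emph{prefix} of $(x,z)$.
A path that is not $x$-free contains $x$, so
\begin{equation}\label{eq:prefix}
 d(v_i,z)=d(v_i,x)+d(x,z)\qquad\text{for all } i<j .
\end{equation}

A pair $\{x,z\}$ is \emph{replaced} if $P(x,z)$ contains a replaceable edge.
A pair that is not replaced is a \emph{conflict} if some stretched edge $e_i$ with $1<i<k$ lies in the prefixes of both $(x,z)$ and $(z,x)$.
We assign the conflict to one such edge, and call it \emph{cheap} if $d(x,z)\le d^*(x,z)$ and \emph{expensive} otherwise.
All remaining pairs are \emph{regular}.
The next two lemmas bound the excess
\[
 \Delta(x,z)=\lambda(x,z)+\lambda(z,x)-2L\,d^*(x,z).
\]

\begin{lemma}\label{lem:regular}
The sum of $\Delta(x,z)$ over all regular pairs is at most
\[
 -\sum_{e\text{ light or busy}}(\alpha w_e+N_er_e).
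\]
\end{lemma}
\begin{proof}
If $P(x,z)$ is a single edge $e$, then $\Delta(x,z)=2t_e\le0$ for plain $e$, and $\Delta(x,z)=2w_e-2Lw_e=-\alpha w_e$ for stretched $e$.

Now consider a regular pair with $k\ge2$.
We write $\lambda(x,z)=\sum_{i=1}^k\lambda_i$, where $\lambda_i$ is the term of $e_i$ in the definition if $i\le j$, and $\lambda_i=d(v_{i-1},z)-d(v_i,z)$ if $i>j$.
By Lemma~\ref{lem:add}(ii) and \eqref{eq:tr}:
\begin{itemize}
\item $\lambda_1\le Lw_{e_1}-|t_{e_1}|$, and $\lambda_1=Lw_{e_1}-t_{e_1}-r_{e_1}$ if $e_1$ is stretched.
\item For $1<i<k$, we have $\lambda_i\le Lw_{e_i}-|t_{e_i}|$ unless $e_i$ is a stretched edge of the prefix, in which case $\lambda_i=Lw_{e_i}+t_{e_i}$.
\item $\lambda_k=Lw_{e_k}+t_{e_k}$.
\end{itemize}
We add the corresponding bounds for $(z,x)$.
As the pair is no conflict, every edge $e$ of the path contributes at most $2Lw_e$.
A stretched first or last edge contributes $2Lw_e-r_e$.

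It remains to note that a pair whose path starts or ends with a light or busy edge $e$ is regular.
It is not replaced, by Lemma~\ref{lem:replace}.
It is no conflict, because one of its two prefixes consists of $e$ alone.
So the term $-\alpha w_e$ occurs once and the term $-r_e$ occurs $N_e$ times.
\end{proof}

\begin{lemma}\label{lem:conflict}
If an expensive conflict is assigned to $e$, then $e$ is busy and $N_e\ge3$.
The sum of $\Delta(x,z)$ over all expensive conflicts assigned to $e$ is at most $r_e$.
\end{lemma}
\begin{proof}
Let $e=ab$, and name the nodes of such a conflict so that $P(x,z)$ traverses $e=e_i$ from $a=v_{i-1}$ to $b=v_i$.
Put $D=d(x,z)$, so $D>d^*(x,z)\ge0$.
By \eqref{eq:prefix} for both directions, $(x,z)$ bypasses $e$.
Since $x\ne a$ and $z\ne b$, we have $N_e\ge2$, and equality would make $e$ replaceable.
This proves the first claim.

Both prefixes end with $e$.
Indeed, if $j>i$, then \eqref{eq:prefix} gives $d(b,z)=d(b,x)+D$, which contradicts \eqref{eq:bypass} because $D>0$.
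The other direction is symmetric.
As both prefixes have at least two edges, $e_1$ and $e_k$ are plain, and
\begin{equation}\label{eq:both}
 \lambda(x,z)+\lambda(z,x)=\Bigl(\sum_{h<i}d_{e_h}+d(a,x)\Bigr)+2d_e+\Bigl(\sum_{h>i}d_{e_h}+d(b,z)\Bigr).
\end{equation}

Take a shortest $x$--$z$ path in $G$.
It is neither $x$-free nor $z$-free.
So its first edge $xm$ has positive weight and is owned by $x$, and its last edge has positive weight and is owned by $z$.
These edges differ, hence $m\neq z$.

Let $y\in\{m,z\}$.
Then $d(y,z)=D-d(x,y)<D$, so by \eqref{eq:prefix} the node $y$ is none of $v_0,\dots,v_{i-1}$.
Also, $d(a,y)\ge d(a,z)-d(y,z)=d(a,x)+d(x,y)$.
With $\sigma_x=d(a,x)-d^*(a,x)$, telescoping yields
\[
 \sum_{h=1}^{i-1}g_{v_hv_{h-1}}(y)\ge d(a,y)-d(x,y)-d^*(a,x)\ge\sigma_x .
\]
Adding this for $y=m$ and $y=z$ and applying Lemma~\ref{lem:add}(i), we get $\sum_{h<i}r_{e_h}\ge2\sigma_x$.
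The first bracket in \eqref{eq:both} therefore equals
\[
 (\alpha+1)d^*(a,x)-\sum_{h<i}r_{e_h}+d^*(a,x)+\sigma_x\;\le\;2L\,d^*(a,x)-\sigma_x .
\]
The symmetric bound holds for the second bracket, with $\sigma_z=d(b,z)-d^*(b,z)$.
Hence $\Delta(x,z)\le 2t_e-\sigma_x-\sigma_z$.

We have $d(a,x)+d(b,z)\ge d_e-D$ by the triangle inequality, and $d^*(a,x)+d^*(b,z)\le D-w_e$ because the conflict is expensive.
Using $d_e=w_e+2t_e+r_e$ and then \eqref{eq:bypass}, we obtain
\[
 \Delta(x,z)\le 2t_e-d_e+2D-w_e=2(D-w_e)-r_e\le g_{ab}(z)+g_{ba}(x)-r_e .
\]
Both $g$-values lie in $[0,r_e]$.
If $r_e=0$, we are done.
Otherwise, $(r_e-g_{ab}(z))(r_e-g_{ba}(x))\ge0$ gives $\Delta(x,z)\le g_{ab}(z)g_{ba}(x)/r_e$.
By Lemma~\ref{lem:add}(i), the sum over all expensive conflicts assigned to $e$ is then at most
\[
 \frac1{r_e}\Bigl(\sum_{z\ne b}g_{ab}(z)\Bigr)\Bigl(\sum_{x\ne a}g_{ba}(x)\Bigr)\le r_e .
\]
\end{proof}

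We now construct strategy changes that achieve the estimates $\lambda$.
As in~\cite{albers,qos}, every node will keep only its edges in a common subgraph $K$ and buy new edges in return.
We cannot afford to put all of $Q_e$ into $K$ for a busy edge $e$.
However, an edge outside $K$ is lost only to its owner, so it suffices to keep the first edge of each route.

For a busy edge $e=ab$, the path $Q_e$ has at least two edges.
Let $aa'$ and $b'b$ be its two \emph{end edges}, and let $M_e$ be its subpath from $a'$ to $b'$, where $a'=b'$ is possible.
We define an auxiliary multigraph $H$ on $V$ whose \emph{links} stand for paths of $G$ and have the lengths of these paths:
\begin{itemize}
\item For every plain or busy edge $e=ab$, there is a link $ab$ that stands for $Q_e$.
\item If $\alpha>2$, then for every busy edge $e$ with $a'\ne b'$ there is also a link $a'b'$ that stands for $M_e$.
\end{itemize}

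We call an ordered pair $(x,z)$ \emph{routed} if $\{x,z\}$ is regular or an expensive conflict.
Consider a routed pair with plain first edge and $j\ge1$.
Its prefix contains no replaceable edge.
It contains no light edge $e=ab$ either.
Otherwise, $x\neq a$ and $N_e\le 1$ would force $A_e=\{a,x\}$, $B_e=\{b\}$, and $z=b$, and by \eqref{eq:prefix} the edge $e$ would be replaceable.
Hence
\begin{equation}\label{eq:H}
 d_H(x,v_j)\le\sum_{i\le j}d_{e_i}.
\end{equation}
We fix a shortest $x$--$v_j$ path in $H$ and expand its links to a walk $W(x,z)$ in $G$.
Let $f$ be the edge by which this walk leaves $x$ for the last time.
Suppose that this step belongs to the link for $Q_e$ of a busy edge $e$, and that $x$ is an inner node of $Q_e$.
Then we say that $(x,z)$ \emph{claims $f$ for $e$}.
Each ordered pair makes at most one claim, and $\gamma_e$ denotes the number of ordered pairs with a claim for $e$.

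For every edge $e$ of $G^*$, we set
\[
 K_e=\begin{cases}
 Q_e & \text{if $e$ is plain},\\
 R_e & \text{if $e$ is replaceable},\\
 \emptyset & \text{if $e$ is light},\\
 \{\text{edges claimed for } e\} & \text{if $e$ is busy and $\alpha\le2$},\\
 \{\text{edges claimed for } e\}\cup M_e & \text{if $e$ is busy and $\alpha>2$}.
 \end{cases}
\]
Let $K\subseteq G$ consist of all sets $K_e$, all edges of weight zero in $G$, and one shortest $x$--$z$ path of $G$ for every cheap conflict $\{x,z\}$.
The strategy change of a node $x$ is to sell its edges outside $K$ and to buy all light and busy edges incident to $x$.
We write $\delta_x(z)$ for the distance from $x$ to $z$ after $x$ alone has made this change.

\begin{lemma}\label{lem:route}
For all $x\ne z$, we have $\delta_x(z)\le d_K(x,z)$.
If $(x,z)$ is routed, then $\delta_x(z)\le\lambda(x,z)$.
If it claims an edge for $e$, then $\delta_x(z)\le\lambda(x,z)-2t_e$.
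\end{lemma}
\begin{proof}
After the change, the network contains $K$, all edges of $G$ not incident to $x$, all $x$-free paths, and the edges that $x$ has bought.
This proves the first statement, and also the second one if $e_1$ is stretched or $j=0$.

In the remaining case, $x$ follows $W(x,z)$ from its last visit to $x$ and then takes an $x$-free shortest path from $v_j$ to $z$.
By \eqref{eq:H}, this route has length at most $\lambda(x,z)$.
Only its first edge $f$ could be missing.
If $f$ stems from the link of a plain edge or from a link for some $M_e$, then $f\in K$.
Otherwise, it stems from the path $Q_e$ of a busy edge, traversed from $a$ to $b$, say.
Then $x\ne b$.
If $x=a$, then $x$ has bought $e$ and uses it instead of the longer path $Q_e$.

If $x$ is an inner node of $Q_e$, then $f$ is claimed and lies in $K$.
In this case, the omitted initial part of $W(x,z)$ leads from $x$ to $a$ and back to $x$.
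By Lemma~\ref{lem:add}(iii), its length is at least $2t_e$.
\end{proof}

\begin{lemma}\label{lem:keep}
Every busy edge $e$ satisfies $\alpha w(K_e)+2t_e-2t_e\gamma_e\le\alpha Lw_e$.
\end{lemma}
\begin{proof}
We have $K_e\subseteq Q_e$ and $w(Q_e)=Lw_e+t_e$.
By Lemma~\ref{lem:add}(iii), both end edges have weight at least $t_e$, so $w(M_e)\le Lw_e-t_e$.

First, let $\gamma_e=0$.
For $\alpha\le2$, the left-hand side is $2t_e\le\alpha w_e$.
For $\alpha>2$, it is at most $\alpha(Lw_e-t_e)+2t_e\le\alpha Lw_e$.

Secondly, let $\gamma_e\ge1$ and suppose that $K_e$ misses an end edge.
Then $w(K_e)\le Lw_e$, and the bound follows.

Thirdly, suppose that both end edges are claimed for $e$, so that $\gamma_e\ge2$.
For $\alpha\le2$, the left-hand side is at most $\alpha(Lw_e+t_e)-2t_e\le\alpha Lw_e$.
For $\alpha>2$, we show that this case cannot occur.
The edge $b'b$ can only be claimed for $e$ by a pair with first node $b'$ whose shortest path in $H$ traverses the link for $Q_e$ from $a$ to $b$.
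The symmetric statement holds for $a'a$.
Hence
\[
 d_H(b',b)=d_H(b',a)+d_e,\qquad d_H(a',a)=d_H(a',b)+d_e,
\]
and all these distances are finite.
On the other hand, $d_H(a',b')\le w(M_e)$ gives
\[
 d_H(b',b)+d_H(a',a)\le d_H(a',b)+d_H(b',a)+2w(M_e).
\]
So $d_e\le w(M_e)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:poa}
For every $\alpha>0$ and all non-negative weights, the social cost of every NE is at most $(\alpha+2)/2$ times the optimal social cost.
\end{theorem}
\begin{proof}
None of the strategy changes is an improving response.
Summing over all nodes gives
\[
 c(S)\le\alpha w(K)+\sum_{e\text{ light or busy}}2\alpha w_e+\sum_{\{x,z\}}\bigl(\delta_x(z)+\delta_z(x)\bigr).
\]
We subtract $L\,c(G^*)=\sum_{e\in G^*}\alpha Lw_e+\sum_{\{x,z\}}2L\,d^*(x,z)$ and bound the distances by Lemma~\ref{lem:route}.

By Lemma~\ref{lem:replace}, every replaced pair belongs to exactly one replaceable edge, and these pairs contribute at most zero in total.
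A cheap conflict, together with the price of its path in $K$, contributes at most $(\alpha+2)d(x,z)-2L\,d^*(x,z)\le0$.
The regular pairs and expensive conflicts contribute at most $\sum\Delta(x,z)-\sum_{e\text{ busy}}2t_e\gamma_e$, and we apply Lemmas~\ref{lem:regular} and~\ref{lem:conflict} to the first sum.
Writing $[N_e\ge3]$ for the indicator of this condition, we arrive at
\begin{align*}
 c(S)-L\,c(G^*)\le{}&\sum_{e\text{ plain or replaceable}}\alpha\bigl(w(K_e)-Lw_e\bigr)
 +\sum_{e\text{ light}}\bigl(\alpha w_e-N_er_e-\alpha Lw_e\bigr)\\
 &+\sum_{e\text{ busy}}\Bigl(\alpha w(K_e)+\alpha w_e-\bigl(N_e-[N_e\ge3]\bigr)r_e-2t_e\gamma_e-\alpha Lw_e\Bigr).
\end{align*}
The terms of the first sum are non-positive by the definition of plain edges and by Lemma~\ref{lem:replace}.
Those of the second sum are non-positive since $L\ge1$.
For a busy edge, $N_e-[N_e\ge3]\ge2$, and $\alpha w_e-2r_e=2t_e$ by \eqref{eq:tr}.
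So the terms of the third sum are non-positive by Lemma~\ref{lem:keep}.
\end{proof}

The matching lower bound is due to Bil\`o et al.~\cite{bilo}.
For completeness, we verify it on their non-metric triangle.

\begin{corollary}
For every $\alpha>0$, the GNCG has $\PoA=(\alpha+2)/2$.
\end{corollary}
\begin{proof}
Take three nodes with $w(x,a)=0$, $w(a,b)=1$, and $w(x,b)=L$, and let $x$ own $xa$ and $xb$.
Node $x$ needs both edges to stay connected.
Buying $ab$ costs $\alpha$ and would save $\alpha/2$ for $a$ and $\alpha$ for $b$.
So this is a NE of social cost $(\alpha+4)L$, whereas the path $x,a,b$ costs $\alpha+4$.
\end{proof}

\section{The Euclidean Game}
In this section, we construct instances without equilibria.
The nodes are points in the plane, and the weights are their distances in the $q$-norm.
We fix $\alpha>0$ and $1<q<\infty$; the Euclidean case is $q=2$.

We place five clusters of nodes almost on a line.
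Consecutive clusters will be adjacent in every equilibrium, so only edges that skip a cluster are in question.
Three of these edges will displace each other cyclically.

Let $\mathbf u=2^{-1/q}(1,1)$ and $\mathbf v=2^{-1/q}\sqrt{2/(q-1)}\,(1,-1)$.
Taylor expansion gives $\|\mathbf u+\tau\mathbf v\|_q=1+\tau^2+\mathcal O(\tau^4)$ for $\tau\to0$.
For a large integer $T$, we put $\kappa=4.3$ and $\varepsilon=\alpha/(\kappa T)$.
Cluster $i$ consists of $m_iT$ nodes at the point $\xi_i\mathbf u+\sqrt\varepsilon\,\eta_i\mathbf v$, where
\[
\begin{array}{c|ccccc}
 i&1&2&3&4&5\\\hline
 \xi_i&0&1&2&4&6\\
 \eta_i&0&0&0&2&0\\
 m_i&3&1&1&19&1
\end{array}
\]
For $i<k$, an edge between the clusters $i$ and $k$ has the weight
\begin{equation}\label{eq:weight}
 (\xi_k-\xi_i)+\varepsilon h_{ik}+\mathcal O(\varepsilon^2),\qquad\text{where } h_{ik}=\frac{(\eta_k-\eta_i)^2}{\xi_k-\xi_i}.
\end{equation}
A pair $ik$ with $k\ge i+2$ is a \emph{chord}.
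Its \emph{saving} is $\theta_{ik}=\sum_{l=i}^{k-1}h_{l,l+1}-h_{ik}$, and its \emph{scaled price} is $\pi_{ik}=\kappa(\xi_k-\xi_i)$:
\[
\begin{array}{c|cccccc}
 f&13&15&25&14&24&35\\\hline
 \theta_f&0&4&4&1&2/3&4\\
 \pi_f&8.6&25.8&21.5&17.2&12.9&17.2
\end{array}
\]
For a set $C$ of chords, let $\theta_C(i,k)$ be the largest saving of a chord in $C$ that has both ends between $i$ and $k$ (inclusive), or $0$ if there is none.
The \emph{gain} of a chord $f$ for its end $i$ is
\[
 \Gamma_i(f)=\sum_{k=1}^5m_k\bigl(\theta_{C\cup\{f\}}(i,k)-\theta_{C\setminus\{f\}}(i,k)\bigr).
\]
We call $C$ \emph{stable} if every $f\in C$ has an end $i$ with $\Gamma_i(f)\ge\pi_f$, and every $f\notin C$ has $\Gamma_i(f)\le\pi_f$ for both of its ends.

\begin{lemma}\label{lem:limit}
Let $T$ be sufficiently large.
Let $S$ be a profile such that $G[S]$ is connected and no node can improve by adding or deleting one edge.
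Then the set $C$ of chords whose clusters are adjacent in $G[S]$ is stable.
\end{lemma}
\begin{proof}
Nodes of the same cluster have distance zero, since otherwise one of them would add an edge of weight zero.
Hence, at most one edge is paid for between any two clusters, as a second one could be deleted without changing any distance.

We now view paths as sequences of clusters.
By \eqref{eq:weight}, a monotone path from $i$ to $k$ has length $|\xi_k-\xi_i|+\mathcal O(\varepsilon)$.
Any other path is longer by at least $2-\mathcal O(\varepsilon)$.
If two consecutive clusters were not adjacent, a node in one of them would gain at least $T(2-\mathcal O(\varepsilon))$ by buying the missing edge, whose price is bounded independently of $T$.
So consecutive clusters are adjacent and all shortest paths are monotone.
This remains true after a chord is added or deleted.

The only two chords that fit on one monotone path are $13$ and $35$, and $\theta_{13}=0$.
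Thus the distance between clusters $i<k$ is
\[
 (\xi_k-\xi_i)+\varepsilon\Bigl(\sum_{l=i}^{k-1}h_{l,l+1}-\theta_C(i,k)\Bigr)+\mathcal O(\varepsilon^2).
\]
Consider a node in the end cluster $i$ of a chord $f$, with all other edges fixed.
Since $\alpha=\kappa T\varepsilon$, its cost when it owns the edge for $f$, minus its cost when $f$ is absent, is
\[
 T\varepsilon\bigl(\pi_f-\Gamma_i(f)+\mathcal O(\varepsilon)\bigr).
\]
The difference $\pi_f-\Gamma_i(f)$ takes finitely many values, which do not depend on $T$.
So for large $T$, a chord violating stability would be deleted by its owner or added by a node at one of its ends.
\end{proof}

\begin{lemma}\label{lem:nostable}
No set of chords is stable.
\end{lemma}
\begin{proof}
Suppose that $C$ is stable.
At either end, the gains of the chords $13$, $15$, and $25$ are at most $0$, $12$, and $16$, respectively.
These values are below the scaled prices, so $C\subseteq\{14,24,35\}$.
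Likewise, $\Gamma_4(14)\le3$, $\Gamma_4(24)\le8/3$, and $\Gamma_3(35)\le4$ are below the scaled prices.
Hence each of the three remaining chords is decided by its other end.

\smallskip\noindent\textit{(Chord $14$, with $\pi_{14}=17.2$.)}
If $24\notin C$, then $\Gamma_1(14)\ge m_4=19$.
If $24\in C$, then $\Gamma_1(14)\le(m_4+m_5)/3=20/3$.
So $14\in C$ if and only if $24\notin C$.

\smallskip\noindent\textit{(Chord $24$, with $\pi_{24}=12.9$.)}
If $35\notin C$, then $\Gamma_2(24)=\frac23(m_4+m_5)=40/3$.
If $35\in C$, then $\Gamma_2(24)=\frac23m_4=38/3$.
So $24\in C$ if and only if $35\notin C$.

\smallskip\noindent\textit{(Chord $35$, with $\pi_{35}=17.2$.)}
If $14\notin C$, then $\Gamma_5(35)\ge4m_3+\frac{10}{3}(m_1+m_2)=52/3$.
If $14\in C$, then $\Gamma_5(35)\le4(m_2+m_3)+3m_1=17$.
So $35\in C$ if and only if $14\notin C$.

\smallskip
Together, these equivalences say that $14\in C$ if and only if $14\notin C$, which is impossible.
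\end{proof}

\begin{theorem}\label{thm:none}
For every $\alpha>0$ and every $q\in(1,\infty)$, there is a finite set of distinct points in the plane for which the GNCG under the $q$-norm has no NE.
Moreover, in every profile with a connected graph, some node can improve by adding or deleting a single edge.
\end{theorem}
\begin{proof}
For large $T$, Lemmas~\ref{lem:limit} and~\ref{lem:nostable} give the second statement for the clustered instance.
For each of the finitely many profiles with a connected graph, we fix such an improving response.
The private costs before and after it are finite and depend continuously on the positions of the nodes.
So all these responses remain improving when the nodes are moved to distinct points sufficiently close to their original positions.
Finally, a profile with a disconnected graph is no NE, since any node obtains finite cost by buying all its incident edges.
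\end{proof}

In particular, no sequence of improving responses converges on these instances, whatever the initial profile and the order of the moves.

\section{Conclusion}
Giving up the triangle inequality does not increase the worst-case loss caused by selfish behavior in the GNCG: it is $(\alpha+2)/2$ in both cases.
As for edges of selectable quality, this loss is governed by the price plus the length of an edge.
The two models differ in stability, however, since lengths that are prescribed by points in the plane can rule out all equilibria.

The relative improvements in our instances are small, so the best factor for which approximate equilibria always exist remains to be found.
The price of anarchy for Euclidean instances of fixed dimension is also still open; it lies between $\Omega(\alpha^{2/3})$~\cite{friedemann} and $(\alpha+2)/2$.

\end{document}
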